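# IDENTIFICATION OF A REVERSIBLE DIFFUSION FROM ITS TRANSITION DENSITY ON A SMALL WINDOW

Claude

*Autonomous unpublished manuscript*

We study how much of a reversible diffusion is determined by its transition density at a fixed lag when both arguments are confined to an arbitrarily small open set. The coefficients are only assumed smooth, and they are unknown inside the set as well as outside it. We show that, for all lags outside a discrete set, this information determines the state space, the drift and the diffusion matrix, up to a relabeling of the unobserved states. Any two distinct lags suffice without exception, and a real-analytic diffusion on a compact space has no exceptional lag. In geometric terms, one generic time slice of the heat kernel on an open set determines a complete weighted Riemannian manifold. As an application, we obtain a specification test that uses only transitions from the window and is consistent against misspecification anywhere in the state space.

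## 1. Introduction.

Consider a diffusion process

$$(1.1)\qquad dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dB_t$$

sampled at a fixed lag $\Delta>0$. Suppose that it is reversible, so that its generator has the form

$$(1.2)\qquad L=\frac1\pi\sum_{i,l=1}^d\partial_i(\pi a^{il}\partial_l),\qquad a=\tfrac12\sigma\sigma^\top,$$

for a positive function $\pi$. This is no restriction when $d=1$. Let $O$ be a nonempty open subset of the state space, which we call the window. Our question is whether the transition density $p_\Delta(y|x)$, known only for $x,y\in O$, determines the process.

The question arises for panel data in which only states in a limited range are recorded. It also arises in specification testing. Tests based on the transition density, such as those of Aït-Sahalia, Fan and Peng [1], use a weight function to discard regions with little data. A trimmed comparison is conclusive only if the retained part of the density identifies the model.

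For $O$ equal to the whole state space, the answer goes back to Hansen and Scheinkman [10]: the transition operator is positive and self-adjoint, and $\Delta L$ is its logarithm. Estimation and stability in that setting were developed by Gobet, Hoffmann and Reiß [8], Nickl [20] and Alberti, Barnes, Jambhale and Nickl [2]. The logarithm cannot be used on a window, because the restricted transition operators do not form a semigroup.

Local data are the subject of Gel'fand's inverse problem, which was solved by the boundary control method of Belishev and Kurylev [4] together with the unique continuation theorem of Tataru [23]. The heat kernel on $O\times O$, given at all times, determines the space; see Kurylev, Lassas, Lu and Yamaguchi [15] and, for nonsmooth spaces, Honda and Lu [13]. Fefferman et al. [5] treated noisy data. Helin, Lassas, Ylinen and Zhang [12] and Lassas and Wu [16] used a single source observed over a time interval. Wave data on complete manifolds were treated by Helin, Lassas, Oksanen and Saksala [11] and by Saksala and Shedlock [22]. These uniqueness theorems use infinitely many times.

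A single operator is used in the fractional Calderón problem [6], and in the classical anisotropic Calderón problem, whose solution was announced in [21]. There the kernel is singular on the diagonal, and the singularity displays the metric on the observation set. The kernel $p_\Delta$ is smooth, so it offers no such starting point. The difficulty in our problem is to identify the coefficients *inside* the window. Once they are known there, the heat equation supplies all other times.

In this paper we prove that one lag suffices, provided that it avoids a discrete set which depends only on the true process and the window. The competing process is an arbitrary smooth, complete, reversible diffusion, possibly on another manifold. We also prove that two lags always suffice, and that one lag always suffices when the true process is real-analytic on a compact space. To our knowledge, these are the first uniqueness theorems for smooth coefficients that use the local heat kernel at finitely many times without assuming the metric on the window to be known.

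Section 2 describes the model and the notion of identification. Section 3 reduces the problem to one about commuting operators. The theorems are stated in Section 4 and applied to testing in Section 5. Section 6 records what remains open. Proofs are collected in the Appendix.

## 2. The model and the window.

Every diffusion considered below satisfies the following condition.

ASSUMPTION 1. The state space $\mathcal X$ is a connected smooth manifold without boundary. In local coordinates the generator is (1.2), where $a$ is smooth and positive definite and $m(dx)=\pi(x)\,dx$ is a smooth positive measure. The Riemannian metric $g=a^{-1}$ is complete.

Completeness is automatic on compact spaces, and it holds on $\mathbb R^d$ if $\sigma$ grows at most linearly. The measure $m$ may be infinite.

We use the following standard facts; see Grigor'yan [9]. The operator $-L$ on $C_c^\infty(\mathcal X)$ has a self-adjoint closure $A\ge0$ in $L^2(m)$, whose inner product is written $\langle\cdot,\cdot\rangle$. The transition operators are $P_t=e^{-tA}$, and

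$$P_t(x,dy)=q_t(x,y)\,m(dy)$$

with $q_t$ smooth, positive and symmetric. By the spectral theorem and interior elliptic regularity, $P_t$ maps $L^2(m)$ continuously into $C^\infty(\mathcal X)$. For the same reasons, $P_tf$, $q_t$ and all their spatial derivatives are real-analytic in $t>0$.

Let $(\tilde{\mathcal X},\tilde L)$ be a second diffusion whose state space also contains $O$ as an open subset. Its associated objects carry a tilde. The two diffusions *agree on $O$ at lag $\Delta$* if

$$(2.1)\qquad P_\Delta(x,dy)=\tilde P_\Delta(x,dy),\qquad x,y\in O.$$

They are *equivalent over $O$* if there is a diffeomorphism $\Psi:\mathcal X\to\tilde{\mathcal X}$ with

$$(2.2)\qquad \Psi|_O=\mathrm{id},\qquad L(f\circ\Psi)=(\tilde Lf)\circ\Psi\quad\text{for all } f\in C^\infty(\tilde{\mathcal X}).$$

Equivalent diffusions agree on $O$ at every lag, so (2.2) is the strongest conclusion that (2.1) can have. It includes equality of the drifts and diffusion matrices on $O$.

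The relabeling $\Psi$ disappears in isotropic models. Suppose that $\mathcal X=\tilde{\mathcal X}=\mathbb R^d$ with $d\ge2$, and that $a$ and $\tilde a$ are scalar functions times the identity. Then $\Psi$ is conformal, hence real-analytic, hence the identity. In that case (2.2) says that the coefficients coincide everywhere.

Under (2.1) we have $q_\Delta(x,y)=\tilde q_\Delta(x,y)\,(d\tilde m/dm)(y)$ on $O\times O$. Both kernels are positive and symmetric, so $d\tilde m/dm$ is constant on $O$. Rescaling $\tilde m$ does not change $\tilde L$. Whenever (2.1) holds we therefore take

$$(2.3)\qquad \tilde m=m\ \text{ on } O,\qquad \tilde q_\Delta=q_\Delta\ \text{ on } O\times O.$$

## 3. Formulation as a commutation problem.

Fix a coordinate ball $U$ whose closure lies in $O$ and in a geodesically convex ball of $g$. Let $\mathcal D_r(U)$ be the space of real differential operators $E=\sum_{|\alpha|\le r}e_\alpha\partial^\alpha$ with $e_\alpha\in C^\infty(\bar U)$. Write $E^*$ for the formal adjoint with respect to $m$. Define

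$$(3.1)\qquad \mathcal A_r(t)=\{E\in\mathcal D_r(U):\ E_xq_t(x,y)=E^*_yq_t(x,y)\text{ on }U\times U\}.$$

Equivalently, $EP_tf=P_tEf$ on $U$ for every $f\in C_c^\infty(U)$. This is a local form of the commutation relation that Hansen and Scheinkman [10] used to generate moment conditions. We have $L\in\mathcal A_2(t)$ for all $t$, and

$$(3.2)\qquad E\in\mathcal A_r(t)\quad\Longrightarrow\quad [L,E]=LE-EL\in\mathcal A_{r+1}(t).$$

By (2.3), agreement at lag $\Delta$ implies $\tilde L|_U\in\mathcal A_2(\Delta)$. This condition is linear in $\tilde L$ and does not involve $\tilde{\mathcal X}$.

The argument then has two parts. First, outside a discrete set of lags, every member of $\mathcal A_2(t)$ commutes with $L$. The obstacle here is that $L$ may have symmetries on $U$ that do not extend to $\mathcal X$. They violate (3.1) only by an amount exponentially small in $1/t$, which no small-time expansion detects. We handle them through the value distribution of Laplace transforms. Second, two commuting generators that satisfy (2.1) coincide. This follows from the positivity of $(\lambda-\lambda')(e^{\Delta\lambda}-e^{\Delta\lambda'})$ for $\lambda\ne\lambda'$, as in Klein's trace inequality.

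## 4. Main results.

We begin with two lags, where the proof is short.

THEOREM 1. *If two diffusions satisfying Assumption 1 agree on a nonempty open set $O$ at two distinct lags, then they are equivalent over $O$.*

The principal result concerns a single lag.

THEOREM 2. *Let $(\mathcal X,L)$ satisfy Assumption 1, and let $O\subset\mathcal X$ be nonempty and open. There is a set $Z=Z(L,O)\subset(0,\infty)$, with finitely many points in each compact subinterval of $(0,\infty)$, that has the following property. If $\Delta\notin Z$, then every diffusion that satisfies Assumption 1 and agrees with $(\mathcal X,L)$ on $O$ at lag $\Delta$ is equivalent to it over $O$.*

The set $Z$ is chosen before the competitor, which is allowed to depend on $\Delta$. The theorem is therefore not a consequence of the analyticity of $t\mapsto q_t-\tilde q_t$ for a fixed pair of processes.

Taking the union of the sets $Z(L,O)$ over a countable base of open sets, and using Lemma A.2 below, we obtain one countable set of lags outside which *every* window identifies $L$.

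When $m$ and $\tilde m$ are the Riemannian volumes, Theorem 2 says that the heat operator at one time $\Delta\notin Z$, restricted to $O$, determines a complete Riemannian manifold up to isometry. The next theorem gives a class in which no lag has to be excluded.

THEOREM 3. *Suppose that $\mathcal X$ is compact and that $\mathcal X$, $a$ and $m$ are real-analytic. Then Theorem 2 holds with $Z=\varnothing$. The competing diffusion need be neither compact nor analytic.*

## 5. Application to specification testing.

Let $X_1,\ldots,X_{n+1}$ be observations of $(\mathcal X,L)$ at spacing $\Delta$. Let $\{L_\theta:\theta\in\Theta\}$ be a family of diffusions that satisfy Assumption 1 and whose state spaces contain $O$.

ASSUMPTION 2. The measure $m$ is a probability, and the sampled chain is stationary and ergodic with marginal law $m$. The space $\Theta$ is compact and metric. The map $\theta\mapsto P_{\theta,\Delta}f(x)$ is continuous for all $x\in O$ and $f\in C_c(O)$.

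The hypotheses are

$$H_0:\ L\text{ is equivalent over }O\text{ to some }L_\theta\qquad\text{versus}\qquad H_1:\ H_0\text{ is false}.$$

Choose $f_1,f_2,\ldots\in C_c(O)$ with values in $[0,1]$ and with span dense in $C_0(O)$. Put

$$\xi_{jk}(\theta)=\frac1n\sum_{i=1}^nf_j(X_i)\{f_k(X_{i+1})-P_{\theta,\Delta}f_k(X_i)\},\qquad T_n=n\inf_{\theta\in\Theta}\sum_{j,k\ge1}2^{-j-k}\xi_{jk}^2(\theta).$$

The statistic does not use the position of any observation that falls outside $O$.

THEOREM 4. *Let Assumptions 1 and 2 hold and let $0<\alpha<1$. Under $H_0$, $P\{T_n>1/(4\alpha)\}\le\alpha$ for every $n$. Under $H_1$, if $\Delta\notin Z(L,O)$, then $T_n/n$ converges almost surely to a positive constant.*

The critical value is conservative. The content of the theorem is that trimming to a window loses no fixed alternative, even one that departs from the model only far from $O$.

## 6. Conclusion.

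A small piece of the transition density identifies a complete reversible diffusion at any two lags, and at any single lag outside a discrete set. We have not proved that the exceptional set is empty for all smooth coefficients, and we know of no example in which a single lag fails. Our results concern uniqueness and give no rate for recovering the coefficients. Reversibility is used throughout, and nonreversible processes are not covered.

## APPENDIX

Constants $C$ may change from line to line. They never depend on $t$ or on the operators being estimated.

We start with unique continuation. Aronszajn's theorem [3] is used in the following form: on a connected manifold, a solution of a homogeneous second-order elliptic equation with smooth real coefficients vanishes identically if it vanishes on a nonempty open set.

LEMMA A.1. *Let $\Omega\subset\mathcal X$ be nonempty and open, and let $t>0$.*

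*(i) If $v\in L^2(m)$ and $P_tv=0$ on $\Omega$, then $v=0$. Hence $P_tC_c^\infty(\Omega)$ is dense in $L^2(m)$.*

*(ii) If $\nu$ is a continuous linear functional on $C^\infty(\mathcal X)$ and $\nu\{q_t(\cdot,y)\}=0$ for all $y\in\Omega$, then $\nu=0$.*

PROOF. (i) All derivatives $\partial_s^kP_sv=L^kP_sv$ vanish on $\Omega$ at $s=t$. So $P_sv=0$ on $\Omega$ for all $s>0$. By subordination, $w(s,\cdot)=e^{-s\sqrt A}v$ is an average of the functions $P_rv$, and thus vanishes on $(0,\infty)\times\Omega$. It solves $(\partial_s^2+L)w=0$, so $w\equiv0$. Letting $s\to0$ gives $v=0$.

(ii) There is $v\in L^2(m)$ with $\nu(P_{t/2}f)=\langle f,v\rangle$ for all $f\in L^2(m)$. Taking $f=q_{t/2}(\cdot,y)$ shows that $P_{t/2}v=0$ on $\Omega$, so $v=0$. Hence $\nu(P_sf)=0$ for $s\ge t/2$, and by analyticity for all $s>0$. For $f\in C_c^\infty(\mathcal X)$ we have $P_sf\to f$ in $C^\infty(\mathcal X)$ as $s\to0$. Thus $\nu=0$. □

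The passage from local to global rests on the following case of Theorem 1.1 of Saksala and Shedlock [22]. Write $\nabla_g^2$ for the Laplace–Beltrami operator. Let $(\mathcal X,g)$ and $(\tilde{\mathcal X},\tilde g)$ be complete and connected, with smooth real potentials $V,\tilde V$ and a common nonempty open set $\Omega$. Suppose that for every $F\in C_c^\infty((0,\infty)\times\Omega)$ the solutions of

$$(\partial_t^2-\nabla_g^2+V)u=F,\qquad(\partial_t^2-\nabla_{\tilde g}^2+\tilde V)\tilde u=F$$

with zero initial data coincide on $(0,\infty)\times\Omega$. Then there is an isometry $\Psi:\mathcal X\to\tilde{\mathcal X}$ with $\Psi|_\Omega=\mathrm{id}$ and $V=\tilde V\circ\Psi$.

LEMMA A.2. *If (2.1) holds and $L=\tilde L$ on some nonempty open set $\Omega\subset O$, then the two diffusions are equivalent over $O$.*

PROOF. Applying $L_x^k$ to (2.3) shows that $q_t$ and $\tilde q_t$ have the same Taylor series at $t=\Delta$ on $\Omega\times\Omega$. So they coincide there for all $t$. By uniqueness of Laplace transforms,

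$$(\mathrm A.1)\qquad\langle f,\psi(A)\varphi\rangle=\langle f,\psi(\tilde A)\varphi\rangle,\qquad f,\varphi\in C_c^\infty(\Omega),$$

for every bounded Borel function $\psi$.

Write $m=\rho^2\mathrm{vol}_g$ with $\rho>0$. Then $\rho A\rho^{-1}=-\nabla_g^2+V$, where $V=\nabla_g^2\rho/\rho$. On $\Omega$ we have $g=\tilde g$ and $\rho=\tilde\rho$. Duhamel's formula and (A.1), with $\psi(\lambda)=\sin(t\sqrt\lambda)/\sqrt\lambda$, verify the hypothesis of the theorem just quoted. Let $\Psi$ be the resulting isometry.

The functions $\rho$ and $\tilde\rho\circ\Psi$ both solve $(-\nabla_g^2+V)u=0$ and agree on $\Omega$, so they agree everywhere. Hence $\Psi$ carries $(L,m)$ to $(\tilde L,\tilde m)$. Finally, for $x\in O$ and $y\in\Omega$,

$$\tilde q_\Delta(\Psi x,y)=q_\Delta(x,y)=\tilde q_\Delta(x,y).$$

Lemma A.1(ii), applied to $\delta_{\Psi x}-\delta_x$, gives $\Psi x=x$. □

Under (2.1), both generators can be realized on one Hilbert space. For $f\in C_c^\infty(U)$ put $Jf=P_{\Delta/2}f$ and $\tilde Jf=\tilde P_{\Delta/2}f$. These maps are injective, and their ranges are dense by Lemma A.1. By (2.3), $\langle Jf,J\varphi\rangle=\langle\tilde Jf,\tilde J\varphi\rangle$. So there is a unitary $Q:L^2(m)\to L^2(\tilde m)$ with $QJ=\tilde J$.

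Let $\hat A=Q^{-1}\tilde AQ$. Since $L$ and $\tilde L$ both preserve $C_c^\infty(U)$,

$$(\mathrm A.2)\qquad AJf=-JLf,\qquad\hat AJf=-J\tilde Lf.$$

Since $m=\tilde m$ on $U$, we also have

$$(\mathrm A.3)\qquad\langle e^{\Delta A/2}Jf,e^{\Delta A/2}J\varphi\rangle=\langle f,\varphi\rangle=\langle e^{\Delta\hat A/2}Jf,e^{\Delta\hat A/2}J\varphi\rangle.$$

PROOF OF THEOREM 1. Let the lags be $\Delta$ and $\Delta+s$ with $s>0$. Agreement at the second lag gives

$$\langle Jf,e^{-sA}J\varphi\rangle=\langle Jf,e^{-s\hat A}J\varphi\rangle.$$

By density, $e^{-sA}=e^{-s\hat A}$, so $A=\hat A$. Then (A.2) gives $L=\tilde L$ on $U$, and Lemma A.2 applies. □

With one lag, commutation takes the place of the second observation.

LEMMA A.3. *If (2.1) holds and $[L,\tilde L]=0$ on $U$, then $L=\tilde L$ on $U$.*

PROOF. We use complex scalars. By (A.2), the dense space $\mathcal V=JC_c^\infty(U)$ is invariant under $A$ and $\hat A$, and the two operators commute on it. Its elements are analytic vectors in the sense of Nelson [19]: for $v=Jf$, both $\|A^kv\|$ and $\|\hat A^kv\|$ are at most $k!(2/\Delta)^k\|f\|$.

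For $v,w\in\mathcal V$ we have $\langle A^jv,\hat A^kw\rangle=\langle\hat A^kv,A^jw\rangle$. Summing the exponential series gives

$$\langle e^{isA}v,e^{it\hat A}w\rangle=\langle e^{-it\hat A}v,e^{-isA}w\rangle,\qquad|s|,|t|<\Delta/2.$$

So the two unitary groups commute, and $A$ and $\hat A$ have a joint spectral resolution.

Fix $v\in\mathcal V$, with joint spectral measure $\nu_v$. Apply (A.3) to $v$ and $(A-\hat A)v\in\mathcal V$ to obtain

$$\int(\lambda-\lambda')e^{\Delta\lambda}\,d\nu_v(\lambda,\lambda')=\int(\lambda-\lambda')e^{\Delta\lambda'}\,d\nu_v(\lambda,\lambda').$$

Both integrals converge absolutely by the Cauchy–Schwarz inequality. The difference of the integrands is positive when $\lambda\ne\lambda'$. Therefore $\nu_v$ is carried by the diagonal, and $(A-\hat A)v=0$. Now use (A.2) and the injectivity of $J$. □

We turn to the spaces $\mathcal A_r(t)$. Lemmas A.4–A.8 involve only the diffusion $(\mathcal X,L)$.

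LEMMA A.4. *(i) If $E\in\mathcal A_r(t)$ vanishes on a nonempty open subset of $U$, then $E=0$.*

*(ii) If $E\in\mathcal A_r(t)$ and $[L,E]=0$ on $U$, then $E\in\mathcal A_r(s)$ for all $s>0$.*

*(iii) Each $\mathcal A_2(t)$ has finite dimension. The set*

$$Z=\{t>0:\ \dim\mathcal A_2(t)>\min_{s>0}\dim\mathcal A_2(s)\}$$

*has no accumulation point in $(0,\infty)$.*

PROOF. (i) For each $x\in U$, (3.1) gives $E_xq_t(x,y)=0$ for $y$ in an open set. Apply Lemma A.1(ii) to the functional $f\mapsto Ef(x)$.

(ii) For $f\in C_c^\infty(U)$, the $k$th derivative of $(EP_s-P_sE)f$ at $s=t$ equals $(EP_t-P_tE)L^kf=0$ on $U$. Use analyticity in $s$.

(iii) Fix $t_0>0$. By Lemma A.1(ii), for each $x\in\bar U$ the functions $\partial_x^\alpha q_{t_0}(x,\cdot)$, $|\alpha|\le2$, are linearly independent on $U$. By compactness there are points $y_1,\ldots,y_N\in U$ and an open interval $I\ni t_0$ such that

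$$M_t(x)=\big(\partial_x^\alpha q_t(x,y_j)\big)_{j,\alpha}$$

has full column rank for all $(t,x)\in I\times\bar U$.

For an array $c=(c_{j\alpha})$, let $E_{t,c}\in\mathcal D_2(U)$ be the operator whose coefficient vector at $x$ is

$$\{M_t(x)^\top M_t(x)\}^{-1}M_t(x)^\top\Big(\sum_\alpha c_{j\alpha}\partial_y^\alpha q_t(x,y_j)\Big)_{j}.$$

Let $\ell(E)$ be the array of coefficients of $E^*$ at the points $y_j$. If $E\in\mathcal A_2(t)$, then (3.1) gives $E=E_{t,\ell(E)}$. Thus $\ell$ maps $\mathcal A_2(t)$ bijectively onto

$$\{c:\ \ell(E_{t,c})=c,\ E_{t,c}\in\mathcal A_2(t)\}.$$

This set is the common kernel of a family of linear forms in $c$ whose coefficients are real-analytic in $t\in I$. Among the minors of this family that do not vanish identically, take one of the largest size. Its zeros are isolated, and away from them the kernel has its smallest dimension on $I$. Overlapping intervals $I$ must therefore have the same smallest dimension. Since $(0,\infty)$ is connected, (iii) follows. □

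Let $U_0$ be the ball concentric with $U$ and of half its radius. Write $\|E\|_k$ for the $C^k(\bar U_0)$ norm of the coefficients of $E$, and put

$$\mathcal C_r=\{K\in\mathcal D_r(U_0):\ [L,K]=0\}.$$

The next lemma is a form of the classical fact that the Killing tensor equations are of finite type.

LEMMA A.5. *The space $\mathcal C_r$ has finite dimension. There is a linear projection $\Pi_r:\mathcal D_r(U_0)\to\mathcal C_r$ such that, for each $k$ and suitable $k'$ and $C$,*

$$\|E-\Pi_rE\|_k\le C\|[L,E]\|_{k'},\qquad E\in\mathcal D_r(U_0).$$

PROOF. Put $e_j(x,\xi)=\sum_{|\alpha|=j}e_\alpha(x)\xi^\alpha$. We have

$$[L,E]=\sum_\alpha\Big\{2\sum_{i,l}a^{il}(\partial_le_\alpha)\partial_i\partial^\alpha+(Le_\alpha)\partial^\alpha+e_\alpha[L,\partial^\alpha]\Big\}.$$

The terms of order $j+1$ express $(a\xi)\cdot\partial_xe_j$ linearly through the coefficients of $[L,E]$, through $Le_{j+1}$, and through the undifferentiated coefficients of $e_j,\ldots,e_r$.

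Let $h(x,\xi)$ be a polynomial, homogeneous of degree $n$ in $x$ and of degree $j<n$ in $\xi$. In the Fischer inner product, multiplication by a variable is adjoint to differentiation in that variable. So $\xi\cdot\partial_x$ and $x\cdot\partial_\xi$ are mutually adjoint, and their commutation relation gives

$$\|\xi\cdot\partial_xh\|^2=\|x\cdot\partial_\xi h\|^2+(n-j)\|h\|^2.$$

Hence $\xi\cdot\partial_x$ is injective on such polynomials. By a linear change of $\xi$, so is $(a(x_0)\xi)\cdot\partial_x$ for each $x_0\in\bar U_0$, with a left inverse that is smooth in $x_0$.

Define $N_k(E)=\sum_{j\le r}\|e_j\|_{k+2j}$, and let $k\ge2$. Differentiate the equation for $e_j$ exactly $k+2j-1$ times and apply the left inverse. This expresses every derivative counted in $N_k(E)$, linearly and with smooth coefficients, through those counted in $N_{k-1}(E)$ and through derivatives of the coefficients of $[L,E]$. Thus

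$$(\mathrm A.4)\qquad N_k(E)\le C\{\|[L,E]\|_{k+2r}+N_{k-1}(E)\}.$$

The same expressions show, by induction, that a solution of $[L,E]=0$ with $e_j\in C^{k+2j}(\bar U_0)$ is smooth on $\bar U_0$.

By (A.4) and the Arzelà–Ascoli theorem, $\mathcal C_r$ has finite dimension. Define $\Pi_r$ by finitely many point evaluations of the coefficients. If the asserted estimate failed, there would be operators $E_n$ with $\Pi_rE_n=0$, $N_k(E_n)=1$ and $\|[L,E_n]\|_{k+2r}\to0$. A subsequence converges in $N_{k-1}$, and then in $N_k$ by (A.4). Its limit is a nonzero element of $\mathcal C_r$ annihilated by $\Pi_r$, which is impossible. □

We apply $\Pi_r$ to operators on $U$ after restricting them to $U_0$. Let $|\cdot|$ be any fixed norm on $\mathcal C_r$.

LEMMA A.6. *For each $r$ there is $t_r>0$ such that, for every $k$,*

$$\|E-\Pi_rE\|_k\le C_k\,t\,|\Pi_rE|,\qquad0<t<t_r,\quad E\in\mathcal A_r(t).$$

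PROOF. We use the strong small-time expansion of the heat kernel (Kannai [14]; Ludewig [18], Theorem 3.1). It holds for semibounded symmetric operators of Laplace type on complete manifolds, with all derivatives, uniformly on compact sets that avoid the cut locus. Applied to the operator $\rho A\rho^{-1}$ of Lemma A.2, it gives

$$q_t(x,y)=t^{-d/2}\exp\{-\mathrm{dist}_g^2(x,y)/(4t)\}\,\kappa(t,x,y),$$

with $\kappa$ smooth and positive on $[0,1]\times\bar U\times\bar U$. Therefore

$$\omega_\alpha(t,x,y)=t^{|\alpha|}\,\partial_x^\alpha q_t(x,y)/q_t(x,y)$$

is smooth up to $t=0$. Moreover $\omega_\alpha(0,x,y)=\xi(x,y)^\alpha$, where $\xi=-\partial_x\mathrm{dist}_g^2/4$.

For fixed $x$, the map $y\mapsto\xi(x,y)$ is a local diffeomorphism. Hence the functions $\xi(x,\cdot)^\alpha$ are linearly independent on $U_0$. By compactness there are finitely many points $y_j\in U_0$ such that the matrix $(\omega_\alpha(t,x,y_j))_{j,|\alpha|\le r}$ has a smooth left inverse for $x\in\bar U$ and all small $t\ge0$.

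Let $e_\alpha^*$ denote the coefficients of $E^*$. Dividing (3.1) by $q_t$ gives

$$\sum_\alpha t^{-|\alpha|}e_\alpha(x)\,\omega_\alpha(t,x,y_j)=\sum_\alpha t^{-|\alpha|}e_\alpha^*(y_j)\,\omega_\alpha(t,y_j,x).$$

Since $|e^*_\alpha(y_j)|\le C\|E\|_r$, we obtain

$$(\mathrm A.5)\qquad\max_\alpha\|e_\alpha\|_{C^k(\bar U)}\le C_kt^{-r}\|E\|_r\qquad\text{for every }k.$$

The power of $t$ here does not depend on $k$.

Next, the spectral theorem and interior elliptic estimates give, for all $f\in C_c^\infty(U)$ and a suitable $k'$,

$$\Big\|P_tf-\sum_{n=0}^{r+1}\frac{t^n}{n!}L^nf\Big\|_{C^k(\bar U)}\le Ct^{r+2}\|f\|_{C^{k'}(\bar U)}.$$

Let $\varphi$ run through a fixed finite set of functions in $C_c^\infty(U)$ that equal, near $\bar U_0$, the monomials of degree at most $r+1$. Expand both sides of $EP_t\varphi=P_tE\varphi$ and use (A.5). This yields

$$\Big\|\sum_{n=1}^{r+1}\frac{t^n}{n!}[L^n,E]\varphi\Big\|_{C^k(\bar U_0)}\le Ct^2\|E\|_r.$$

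Put $G=[L,E]$. Then $[L^n,E]=\sum_{i<n}L^iGL^{n-1-i}$, and the coefficients of $G$ on $U_0$ are recovered from its action on the monomials. Hence

$$\|G\|_k\le Ct\|G\|_{k+2r}+Ct\|E\|_r\qquad\text{for every }k.$$

Iterate this inequality $r+1$ times and bound the last norm of $G$ by (A.5). The result is $\|G\|_k\le C_kt\|E\|_r$. Lemma A.5 now gives

$$\|E-\Pi_rE\|_k\le C_kt\|E\|_r.$$

Taking $k=r$ shows that $\|E\|_r\le C|\Pi_rE|$ for small $t$, which completes the proof. □

The following lemma controls the exponentially small terms. Its conclusion has to be uniform over a linear space of functions.

LEMMA A.7. *Let $\mathcal U$ be a complex vector space, of finite dimension $n$, of functions holomorphic in $\mathrm{Re}\,s>0$. Suppose that for some $\gamma_0>0$ every $u\in\mathcal U$ satisfies*

$$|u(s)|\le C_u|s|^{1/2}e^{-\gamma_0\mathrm{Re}\,s},\qquad\mathrm{Re}\,s\ge1.$$

*Then there are a constant $C$ and real numbers $s_\nu\to\infty$ such that*

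$$|u(s_\nu)|\le C\sum_{j=1}^n|u^{(j)}(s_\nu)|\qquad\text{for all }u\in\mathcal U\text{ and all }\nu.$$

PROOF. We may assume $n\ge1$. Say that $F(s)\to c$ *in density* if, for every $\varepsilon>0$, the set of $s\in[R,2R]$ with $|F(s)-c|>\varepsilon$ has measure $o(R)$ as $R\to\infty$.

*Step 1.* For any complex numbers $z_1,\ldots,z_N$, the function $F(s)=\sum_i(s-z_i)^{-1}$ satisfies

$$(\mathrm A.6)\qquad|\{s\in\mathbb R:|F(s)|>\varepsilon\}|\le CN/\varepsilon.$$

This is the inequality of Boole and Loomis [17], extended to complex poles. We include the proof.

Suppose first that all $z_i$ lie in the open lower half-plane. Then $w=iF/\varepsilon$ has positive real part on the closed upper half-plane. The function $w/(1+w)$ is holomorphic there and behaves like $iN/(\varepsilon s)$ at infinity. Contour integration gives

$$\int_{\mathbb R}\mathrm{Re}\,\frac w{1+w}\,ds=\frac{\pi N}\varepsilon.$$

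The integrand is positive, and it is at least $1/2$ where $|w|\ge1$. This proves (A.6) in the first case. Real poles follow by a limit, poles in the upper half-plane by conjugation, and the general case by splitting the sum.

*Step 2.* Let $f\not\equiv0$ be holomorphic and polynomially bounded in a right half-plane. We claim that for some $\gamma(f)\ge0$,

$$(\mathrm A.7)\qquad s^{-1}\log|f(s)|\to-\gamma(f),\qquad f'/f\to-\gamma(f),\qquad(f'/f)^{(j)}\to0\quad(j\ge1)$$

in density.

After a translation and division by $C(1+s)^p$, we may assume $|f|\le1$ in $\mathrm{Re}\,s>0$. Then $f=\mathcal Be^{-H}$, where $\mathrm{Re}\,H\ge0$ and $\mathcal B$ is a Blaschke product whose zeros satisfy $\sum_i\mathrm{Re}\,z_i/(1+|z_i|^2)<\infty$; see Garnett [7]. The Herglotz representation gives $H(s)/s\to\gamma\ge0$ as $s\to\infty$, uniformly in $|\arg s|\le\pi/4$. By Cauchy's estimates, $H'\to\gamma$ and the higher derivatives of $H$ tend to zero on the real axis.

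It remains to prove (A.7) for $\mathcal B$, with limit zero. Up to unimodular constants its factors are $b_i(s)=(s-z_i)/(s+\bar z_i)$, and

$$\frac{b_i'}{b_i}=\frac1{s-z_i}-\frac1{s+\bar z_i}=\frac{2\,\mathrm{Re}\,z_i}{(s-z_i)(s+\bar z_i)},\qquad0\le-\log|b_i|\le\frac{2\,\mathrm{Re}\,s\ \mathrm{Re}\,z_i}{|s-z_i|^2}.$$

Call $z_i$ *near* if $|z_i-3R/2|\le R$, and *far* otherwise.

For a far zero and complex $s$ within distance $R/4$ of $[R,2R]$, we have $|s+\bar z_i|\ge|s-z_i|\ge c(R+|z_i|)$. On $[R,2R]$, the far zeros therefore contribute at most

$$C\sum_i\frac{\mathrm{Re}\,z_i}{(R+|z_i|)^2}=o(1)$$

to each quantity in (A.7).

Each near zero contributes at least $c/R$ to the tail of the convergent Blaschke series, so their number is $N_R=o(R)$. Their contributions are bounded as follows.

- Each satisfies $\int_R^{2R}|\log|b_i||\,ds\le CR$. Their total contribution to $s^{-1}\log|\mathcal B|$ thus has mean absolute value $O(N_R/R)$ on $[R,2R]$.
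- The terms $(s+\bar z_i)^{-1}$ sum to $O(N_R/R)$, and so do their derivatives.
- The sum of the terms $(s-z_i)^{-1}$ tends to zero in density by (A.6).
- For $j\ge1$, remove the set of measure at most $2N_R$ on which some $|s-z_i|<1$. Over the rest of $[R,2R]$, the integral of $\sum_i|s-z_i|^{-j-1}$ is $O(N_R)$.

Markov's inequality completes the proof of (A.7).

*Step 3.* Let $u_1,\ldots,u_n$ be a basis of $\mathcal U$. Let $W_k$ be the Wronskian of $u_1,\ldots,u_k$, with $W_0=1$. Each $W_k$ is holomorphic, not identically zero, and polynomially bounded in $\mathrm{Re}\,s>2$. Let $D_k$ be the monic differential operator of order $k$ that annihilates $u_1,\ldots,u_k$. The Frobenius factorization reads

$$D_k=\Big(\frac d{ds}-\frac{f_k'}{f_k}\Big)D_{k-1},\qquad f_k=D_{k-1}u_k=\frac{W_k}{W_{k-1}}.$$

Put $\gamma_k=\gamma(W_k)-\gamma(W_{k-1})$ for $k\ge1$. By (A.7), the coefficients of $D_k$ converge in density to those of $\prod_{i=1}^k(d/ds+\gamma_i)$.

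By Cauchy's estimates, $u_k$ and its derivatives are $O(s^{1/2}e^{-\gamma_0s})$ on the real axis. So $f_k=D_{k-1}u_k$ obeys the same bound outside a subset of $[R,2R]$ of measure $o(R)$. On the other hand, $s^{-1}\log|f_k|\to-\gamma_k$ in density. Hence $\gamma_k\ge\gamma_0$.

Along some sequence $s_\nu\to\infty$, the coefficients of $D_n$ are therefore bounded, and its coefficient of order zero has modulus at least $\gamma_0^n/2$. Since $D_nu=0$ for all $u\in\mathcal U$, the lemma follows. □

LEMMA A.8. *There is $t_*>0$ such that every $E\in\mathcal A_2(t_*)$ commutes with $L$ on $U$.*

PROOF. Since $\mathcal C_3$ has finite dimension, there are finitely many pairs $f_i,\varphi_i\in C_c^\infty(U_0)$ such that

$$|K|=\max_i|\langle f_i,K\varphi_i\rangle|$$

is a norm on $\mathcal C_3$. For $E\in\mathcal D_2(U_0)$ and $f,\varphi\in C_c^\infty(U_0)$, define

$$\Phi_t(E;f,\varphi)=\langle E^*f,P_t\varphi\rangle-\langle f,P_tE\varphi\rangle.$$

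For $K\in\mathcal C_2$, put $u_{i,K}(t)=\Phi_t(K;f_i,\varphi_i)$.

The spectral theorem gives Kannai's formula

$$P_t=(4\pi t)^{-1/2}\int_{\mathbb R}e^{-\tau^2/(4t)}\cos(\tau\sqrt A)\,d\tau.$$

With $s=1/(4t)$, it follows that

$$u_{i,K}\Big(\frac1{4s}\Big)=\Big(\frac s\pi\Big)^{1/2}\int_{\mathbb R}e^{-s\tau^2}w(\tau)\,d\tau,$$

where

$$w(\tau)=\langle K^*f_i,\cos(\tau\sqrt A)\varphi_i\rangle-\langle f_i,\cos(\tau\sqrt A)K\varphi_i\rangle$$

is bounded.

By finite speed of propagation there is $\tau_0>0$ such that all the waves $\cos(\tau\sqrt A)\varphi_i$ are supported in a compact subset of $U_0$ for $|\tau|\le\tau_0$. Since $K$ commutes with $L$ on $U_0$, the function $K\cos(\tau\sqrt A)\varphi_i$ solves the wave equation for these $\tau$, with initial data $(K\varphi_i,0)$. By uniqueness, $w=0$ on $[-\tau_0,\tau_0]$.

The functions $s\mapsto u_{i,K}(1/(4s))$ therefore span a finite-dimensional space to which Lemma A.7 applies, with $\gamma_0=\tau_0^2$. Since $d/ds=-4t^2\,d/dt$, we obtain a sequence $t_\nu\to0$ such that

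$$(\mathrm A.8)\qquad|u_{i,K}(t_\nu)|\le Ct_\nu^2\sum_{j=1}^n|u_{i,K}^{(j)}(t_\nu)|\qquad\text{for all }i\text{ and all }K\in\mathcal C_2.$$

Now let $t=t_\nu$ be small and let $E\in\mathcal A_2(t)$. Put

$$G=[L,E],\qquad\varepsilon=|\Pi_3G|,\qquad K=\Pi_2E,\qquad R=E-K\ \text{ on }U_0.$$

By (3.2), $G\in\mathcal A_3(t)$. Lemma A.6 gives

$$(\mathrm A.9)\qquad\|G\|_k\le C_k\varepsilon,\qquad\max_i|\langle f_i,G\varphi_i\rangle|\ge(1-Ct)\varepsilon.$$

Lemma A.5 then gives $\|R\|_k\le C_k\varepsilon$.

We have $[L,R]=G$ and $\Phi_t(E;\cdot,\cdot)=0$. A first-order expansion of $P_t$ therefore yields, for fixed $f,\varphi\in C_c^\infty(U_0)$,

$$(\mathrm A.10)\qquad\Phi_t(K;f,\varphi)=-\Phi_t(R;f,\varphi)=t\langle f,G\varphi\rangle+O(t^2\varepsilon).$$

By (A.9) and (A.10),

$$\max_i|u_{i,K}(t)|\ge(1-Ct)\,t\varepsilon.$$

Because $K$ commutes with $L$, differentiation with $K$ held fixed gives $u_{i,K}^{(j)}(t)=\Phi_t(K;f_i,L^j\varphi_i)$. This is $O(t\varepsilon)$ by (A.9) and (A.10). Inequality (A.8) is uniform in $K$, so it applies and gives

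$$(1-Ct)\,t\varepsilon\le Ct^3\varepsilon.$$

The constants do not depend on $E$. For $\nu$ large, we conclude that $\varepsilon=0$ for every $E\in\mathcal A_2(t_\nu)$. Then $G=0$ on $U_0$ by (A.9), and $G=0$ on $U$ by Lemma A.4(i). □

PROOF OF THEOREM 2. Let $Z$ be the set in Lemma A.4(iii), and let $t_*$ be as in Lemma A.8. By Lemma A.4(ii), $\mathcal A_2(t_*)\subset\mathcal A_2(t)$ for every $t>0$. So $\mathcal A_2(t_*)$ has the minimal dimension, and $\mathcal A_2(\Delta)=\mathcal A_2(t_*)$ whenever $\Delta\notin Z$.

If (2.1) holds at such a lag, then $\tilde L|_U\in\mathcal A_2(t_*)$, and so $[L,\tilde L]=0$ on $U$. Lemma A.3 gives $L=\tilde L$ on $U$, and Lemma A.2 gives equivalence over $O$. □

PROOF OF THEOREM 3. Let $(\lambda_k,\phi_k)$ be orthonormal eigenpairs of $A$. The function

$$\sum_ke^{-\Delta\lambda_k}\cosh(s\sqrt{2\lambda_k})\,\phi_k(x)\phi_k(y)$$

is annihilated by the elliptic operator $\partial_s^2+L_x+L_y$, whose coefficients are analytic. Hence $q_\Delta$ is real-analytic on $\mathcal X\times\mathcal X$.

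Assume (2.1). For each $x\in\mathcal X$, the functions $\partial_x^\alpha q_\Delta(x,\cdot)$, $|\alpha|\le2$, are linearly independent on $U$ by Lemma A.1(ii). Consider the set of $x$ for which the function $y\mapsto\tilde L_yq_\Delta(x,y)$, $y\in U$, belongs to their span. This set contains $U$, because $\tilde L|_U\in\mathcal A_2(\Delta)$ and $\tilde L^*=\tilde L$. In each analytic chart it is the common zero set of a family of minors that are analytic in $x$. By connectedness it is all of $\mathcal X$.

Cramer's rule now gives a unique differential operator $E$ on $\mathcal X$, of order at most two and with analytic coefficients, such that

$$E_xq_\Delta(x,y)=\tilde L_yq_\Delta(x,y),\qquad x\in\mathcal X,\ y\in U.$$

On $U$ we have $E=\tilde L=E^*$. So the analytic function $E_xq_\Delta-E_y^*q_\Delta$ vanishes on $U\times U$, and therefore everywhere.

Thus $E$ commutes with $P_\Delta$ on $C^\infty(\mathcal X)$. It preserves the eigenspaces of $P_\Delta$, which are those of $L$. Their span is dense in $C^\infty(\mathcal X)$, so $[L,E]=0$. Lemmas A.3 and A.2 complete the proof. □

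PROOF OF THEOREM 4. Suppose that $H_0$ holds with parameter $\theta_0$. The summands of $\xi_{jk}(\theta_0)$ are then martingale differences with variance at most $1/4$. Hence $T_n$ has expectation at most $1/4$, and Markov's inequality gives the level.

In general, the ergodic theorem for bounded $C(\Theta)$-valued variables shows that $T_n/n$ converges almost surely to

$$\min_{\theta\in\Theta}\sum_{j,k}2^{-j-k}\Big\{\int_Of_j\,(P_\Delta f_k-P_{\theta,\Delta}f_k)\,dm\Big\}^2.$$

If this minimum is zero at some $\theta$, then $P_\Delta f_k=P_{\theta,\Delta}f_k$ on $O$ for every $k$, because both sides are continuous. So $L$ and $L_\theta$ agree on $O$ at lag $\Delta$. When $\Delta\notin Z(L,O)$, Theorem 2 then implies $H_0$. The limit is therefore positive under $H_1$. □

## REFERENCES

[1] Aït-Sahalia, Y., Fan, J. and Peng, H. (2009). Nonparametric transition-based tests for jump diffusions. *J. Amer. Statist. Assoc.* **104** 1102–1116.

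[2] Alberti, G. S., Barnes, D., Jambhale, A. and Nickl, R. (2024). On low frequency inference for diffusions without the hot spots conjecture. arXiv:2410.19393.

[3] Aronszajn, N. (1957). A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order. *J. Math. Pures Appl.* **36** 235–249.

[4] Belishev, M. I. and Kurylev, Y. V. (1992). To the reconstruction of a Riemannian manifold via its spectral data (BC-method). *Comm. Partial Differential Equations* **17** 767–804.

[5] Fefferman, C., Ivanov, S., Lassas, M., Lu, J. and Narayanan, H. (2021). Reconstruction and interpolation of manifolds II: Inverse problems with partial data for distances observations and for the heat kernel. arXiv:2111.14528.

[6] Feizmohammadi, A., Ghosh, T., Krupchyk, K. and Uhlmann, G. (2021). Fractional anisotropic Calderón problem on closed Riemannian manifolds. arXiv:2112.03480.

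[7] Garnett, J. B. (1981). *Bounded Analytic Functions*. Academic Press, New York.

[8] Gobet, E., Hoffmann, M. and Reiß, M. (2004). Nonparametric estimation of scalar diffusions based on low frequency data. *Ann. Statist.* **32** 2223–2253.

[9] Grigor'yan, A. (2009). *Heat Kernel and Analysis on Manifolds*. Amer. Math. Soc., Providence, RI.

[10] Hansen, L. P. and Scheinkman, J. A. (1995). Back to the future: Generating moment implications for continuous-time Markov processes. *Econometrica* **63** 767–804.

[11] Helin, T., Lassas, M., Oksanen, L. and Saksala, T. (2018). Correlation based passive imaging with a white noise source. *J. Math. Pures Appl.* **116** 132–160.

[12] Helin, T., Lassas, M., Ylinen, L. and Zhang, Z. (2019). Inverse problems for heat equation and space-time fractional diffusion equation with one measurement. arXiv:1903.04348.

[13] Honda, S. and Lu, J. (2026). Gel'fand's inverse problem under Ricci curvature bounds. arXiv:2602.14527.

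[14] Kannai, Y. (1977). Off diagonal short time asymptotics for fundamental solutions of diffusion equations. *Comm. Partial Differential Equations* **2** 781–830.

[15] Kurylev, Y., Lassas, M., Lu, J. and Yamaguchi, T. Inverse spectral problems for collapsing manifolds I: Uniqueness and stability. arXiv:1209.5875.

[16] Lassas, M. and Wu, R. (2026). Preprint, arXiv:2611.35468.

[17] Loomis, L. H. (1946). A note on the Hilbert transform. *Bull. Amer. Math. Soc.* **52** 1082–1086.

[18] Ludewig, M. (2019). Strong short-time asymptotics and convolution approximation of the heat kernel. *Ann. Global Anal. Geom.* **55** 371–394. arXiv:1607.05152.

[19] Nelson, E. (1959). Analytic vectors. *Ann. of Math.* **70** 572–615.

[20] Nickl, R. (2024). Consistent inference for diffusions from low frequency measurements. *Ann. Statist.* **52** 519–549.

[21] OpenAI (2026). Smooth anisotropic uniqueness in the Calderón problem from one boundary patch. Preprint, github.com/openai/math.

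[22] Saksala, T. and Shedlock, A. (2025). An inverse problem for symmetric hyperbolic partial differential operators on complete Riemannian manifolds. arXiv:2503.14676.

[23] Tataru, D. (1995). Unique continuation for solutions to PDE's; between Hörmander's theorem and Holmgren's theorem. *Comm. Partial Differential Equations* **20** 855–884.
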